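\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\def\af{\mathfrak{a}}\def\cf{\mathfrak{c}}\def\ef{\mathfrak{e}}
\def\gf{\mathfrak{g}}\def\hf{\mathfrak{h}}\def\jf{\mathfrak{j}}
\def\lf{\mathfrak{l}}\def\mf{\mathfrak{m}}\def\nf{\mathfrak{n}}
\def\pf{\mathfrak{p}}\def\qf{\mathfrak{q}}\def\rf{\mathfrak{r}}
\def\uf{\mathfrak{u}}\def\wf{\mathfrak{w}}\def\slf{\mathfrak{sl}}
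\def\lfn{\lf_{\mathrm n}}
\def\bB{\mathbf{B}}\def\bE{\mathbf{E}}\def\bG{\mathbf{G}}
\def\bH{\mathbf{H}}\def\bJ{\mathbf{J}}\def\bL{\mathbf{L}}
\def\bN{\mathbf{N}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}\def\bU{\mathbf{U}}\def\bX{\mathbf{X}}
\def\cB{\mathcal{B}}\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}\def\hO{\widehat{\mathcal{O}}}

\title[Real spherical manifolds]{The local structure theorem for real spherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 22F30, 57S20}
\keywords{spherical spaces, analytic group actions, real reductive groups}

\begin{document}

\begin{abstract}
Let a real reductive group $G$ act analytically on a connected manifold $Z$, with an open orbit for a minimal parabolic subgroup. Neither $Z$ nor the action is assumed to be algebraic. We determine exactly where $Z$ has the local structure $Q\times_L S$ known from the algebraic case. It has this structure along every orbit if the isotropy algebra of an open orbit contains the nilpotent parts of its elements, and without any hypothesis along orbits of codimension at most one. The chart $Q\times_LS\to Z$ is a local isomorphism with finite fibers. Examples show that it cannot always be made injective, and that in general it need not exist.
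\end{abstract}

\maketitle

\section{Introduction}

The local structure theorem of Brion, Luna and Vust \cite{BLV} describes a complex spherical variety near one of its orbits: some open set meeting the orbit is a bundle $Q\times_LS$, where $Q=LU$ is a parabolic subgroup and $S$ is stable under the Levi subgroup $L$. Knop, Kr\"otz and Schlichtkrull \cite{KKS} carried this over to real spherical spaces. They treat homogeneous spaces which inject equivariantly into a projective space (Thm.~2.3) and linearizable algebraic varieties (Thm.~3.13). The most general version known to us, due to Knop and Kr\"otz \cite{KK}, covers locally linear algebraic actions over any field of characteristic zero.

In this paper we give up algebraicity and linearizability. We let a real reductive group $G$ act analytically on a connected manifold $Z$ and assume only that a minimal parabolic subgroup $P$ has an open orbit. Non-algebraic actions of this kind are plentiful. They occur in continuous families in the classifications of low-dimensional actions by Schneider \cite{Sch}, Fisher and Melnick \cite{FM} and Lentas \cite{Le}. (A structure theorem in a different non-algebraic setting, that of Hamiltonian actions on compact K\"ahler manifolds, is due to Heinzner and Z\"oller \cite{HZ}.)

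For a generic point $y$ of any $G$-orbit there is a unique parabolic subgroup $Q=LU\supseteq P$ with
$$\lfn\subseteq\qf_y\subseteq\lf ,$$
where $\lfn$ is the sum of the non-compact simple ideals of $\lf$. Theorem \ref{LST} gives a necessary and sufficient condition for the existence of a \emph{chart}
$$j:Q\times_LS\to Z$$
at $y$. By this we mean a $Q$-equivariant local analytic isomorphism whose fibers have bounded finite cardinality, the fiber over $y$ being a single point of $S$. The condition concerns only certain simple roots, which we call \emph{wild}. There are none if the isotropy algebra $\hf$ of an open orbit contains the nilpotent parts of its elements, for instance if $\hf$ is algebraic. In that case every orbit in $Z$ is spherical and has a chart (Corollary \ref{tame}). Along orbits of codimension at most one there is always a chart which is an open embedding. In particular, the homogeneous theorem of \cite{KKS} holds for all closed spherical subgroups (Corollary \ref{codim}).

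One would hope for an open embedding along every orbit of every $Z$. This is false on two counts, as we show in Section \ref{examples}. There may be no chart at all along a compact orbit, even for $G=\SL(3,\R)$, and there may be no injective chart although $\hf$ is algebraic. We do not treat singular spaces or actions which are merely smooth.

The first half of our construction is the moment map argument of \cite{Kn} and \cite{KKS}. We apply it to functions pulled back by $z\mapsto\gf_z$, since no linearization is available. These functions may have poles at $y$, and then the argument stops too early. The new point is that the poles force a sign condition on the isotropy representation at $y$. The missing part of the slice is then a formal invariant manifold of one vector field, and sphericity makes it converge.

\section{Real spherical manifolds}

Throughout, $G$ is a real reductive Lie group of Harish-Chandra class, and $P=MAN$ is a minimal parabolic subgroup, with $M$ compact. Gothic letters stand for Lie algebras, and a subscript $y$ indicates the stabilizer of $y$. Roots are those of $\af$, the positive ones being those in $\nf$. A simple root $\alpha$ has a coroot $\alpha^\vee\in\af$ and defines a parabolic subgroup $P_\alpha\supset P$ of semisimple real rank one. If $Q=LU\supseteq P$ is a parabolic subgroup with a Levi decomposition, we say that $\alpha$ \emph{belongs to} $U$ if its root space lies in $\uf$, and that it belongs to $L$ otherwise. We write $L_{\mathrm n}$ for the connected subgroup with Lie algebra $\lfn$.

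Put $\gf'=[\gf,\gf]$. The nilpotent part $\xi_{\rm nil}$ of $\xi\in\gf$ is that of its component in $\gf'$. Let $\bG$ be the simply connected complex group with Lie algebra $\gf'_\C$. It is defined over $\R$, and $\Ad(G)\subseteq\Ad(\bG)$. Its subgroups corresponding to $P,Q,L,\dots$ are written $\bP,\bQ,\bL,\dots$. The center of $\gf$ is understood to act trivially on $\bG$-varieties. Lie algebras act on functions by $(\xi f)(z)=\frac d{dt}\big|_{t=0}f(\exp(-t\xi)z)$.

\begin{definition}
A \emph{real spherical $G$-manifold} is a real analytic Hausdorff manifold $Z$ with an analytic action of $G$, transitive on the set of components of $Z$, such that $P$ has an open orbit.
\end{definition}

By the identity theorem, the union of the open $P$-orbits is then dense in $Z$.

\subsection{Adapted parabolics}
The following is an infinitesimal form of \cite[Def.~2.7]{KKS}.

\begin{definition}
Let $y$ be a point of an analytic $G$-manifold. A parabolic subgroup $Q\supseteq P$ is \emph{adapted to $y$} if it has a Levi decomposition $Q=LU$ with
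\begin{equation}\label{adapted}
\lfn\subseteq\qf_y\subseteq\lf .
\end{equation}
\end{definition}

\begin{lemma}\label{exist}
At most one parabolic subgroup is adapted to $y$. In each $G$-orbit $Y$, the set of points which have an adapted parabolic contains a dense open subset of $Y$ and every open $P$-orbit of $Y$.
\end{lemma}

\begin{proof}
By \eqref{adapted} we have $\nf_y=\nf\cap\lf$. The image of this space in $\nf/[\nf,\nf]$ determines the simple roots which belong to $L$, and hence $Q$.

Let $y\in Y$, and let $\bJ\subseteq\bG$ be the smallest algebraic subgroup whose Lie algebra $\jf$ contains the projection of $\gf_y$ to $\gf'$. It is defined over $\R$, and $[\jf,\jf]=[\gf_y,\gf_y]_\C$ by \cite[Cor.~7.9]{Bo}. We apply the generic structure theorem of \cite[Sect.~4]{KK} to $\bG/\bJ$. It provides a parabolic subgroup $\bQ=\bL\bU\supseteq\bP$ and an $\bL$-stable subvariety $\bR$, all defined over $\R$, such that $\lfn$ acts trivially on $\bR$ and $\bU\times\bR\to\bG/\bJ$ is an open embedding. Thus for $g$ in a dense open subset of the identity component of $G$ we have $\lfn\subseteq\qf\cap\Ad(g)\jf\subseteq\lf$, after conjugating $L$ by an element of $U$. As $\lfn=[\lfn,\lfn]$, this gives \eqref{adapted} at $gy$. The last assertion follows because the set in question is $P$-stable.
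\end{proof}

\subsection{Colors}
From now on $Z$ is a real spherical $G$-manifold. Fix $z_0\in Z$ with $Pz_0$ open and put $\hf=\gf_{z_0}$. We regard $\hf_\C$ as a point $x_0$ of the Grassmannian of $\gf_\C$ and set
$$\bX=\bG x_0=\bG/\bH,\qquad \bX_0=\bP x_0 .$$
The subalgebra represented by $x\in\bX$ is written $\hf_x$. The orbit $\bX_0$ is open, and $\pf_\C+\hf_x=\gf_\C$ for $x\in\bX_0$. A \emph{color} is a prime divisor $D$ of $\bX$ which is disjoint from $\bX_0$. A simple root $\alpha$ \emph{moves} $D$ if $D$ is not $\bP_\alpha$-stable.

The ring $\C[\bG]$ is factorial and its units are constant. Hence the preimage of $D$ in $\bG$ has a unique reduced equation $F_D$ with $F_D(1)=1$, and
$$F_D(pgh)=\omega_D(p)^{-1}F_D(g)\chi_D(h)^{-1}$$
with characters $\omega_D$ of $\bP$ and $\chi_D$ of $\bH$. We use the same symbols for their differentials. The left translates of $F_D$ span an irreducible $\bG$-module $V_D$, of which $F_D$ is a highest weight vector. By $\slf_2$-theory,
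\begin{equation}\label{moves}
\omega_D(\alpha^\vee)\ge0,\quad\text{with strict inequality if and only if $\alpha$ moves $D$.}
\end{equation}
The quotients $F/F_D$ with $F\in V_D$ are regular functions on $\bX\setminus D$. At each point of $D$, one of their reciprocals is a local equation of $D$. The formula
$$\mu_D(\xi)=\xi F_D/F_D\qquad(\xi\in\gf)$$
defines a $\bP$-equivariant map $\mu_D:\bX\setminus D\to\gf_\C^*$.

Let $y\in Z$. We write $\Omega$ for a small ball around $y$ in a complexified coordinate chart, to which the vector fields of $\gf$ extend holomorphically, and $\cK$ for the field of meromorphic germs at $y$. Let $\Omega^\circ\subseteq\Omega$ be the set where $\gf_\C\to T_z\Omega$ is onto, and let $\gamma(z)$ be the kernel of this map. The set $\Omega^\circ$ is connected, being the complement of a proper analytic subset. On it $\gamma$ is holomorphic and $\gf$-equivariant, hence locally a submersion into a $\bG$-orbit. By connectedness this orbit depends neither on $z$ nor on $y$. So we have a submersion
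$$\gamma:\Omega^\circ\to\bX .$$
The Pl\"ucker coordinates of $\gamma$ are minors of a holomorphic matrix on $\Omega$. Therefore $\gamma$ induces a $\gf$-equivariant inclusion $\C(\bX)\subseteq\cK$, which we suppress from the notation.

\begin{definition}
A color $D$ \emph{passes through} $y$ if $y$ lies in the closure of $\gamma^{-1}(D)$.
\end{definition}

\begin{lemma}\label{poles}
Let $D$ be a color.
\begin{enumerate}
\item Let $v$ be a valuation of $\cK$ over $\C$ with $v(\xi f)\ge v(f)$ for all $\xi\in\gf$ and $f\in\cK$. Then $v(F/F_D)\ge0$ for all $F\in V_D$.
\item Near $y$, the closure of $\gamma^{-1}(D)$ is the union $\Delta$ of the polar divisors of the functions $F/F_D$. In particular, $\mu_D$ is holomorphic at $y$ unless $D$ passes through $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $0\neq F_1\in V_D$ with $v(F/F_1)\ge0$ for all $F\in V_D$. The identity
$$(\xi F)/F_1=\xi(F/F_1)+(F/F_1)\cdot(\xi F_1)/F_1$$
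shows that $\{F\mid v(F/F_1)>0\}$ is a submodule of $V_D$. It is proper, hence zero, and so $v(F_D/F_1)=0$.

(2) Clearly $\Delta\cap\Omega^\circ=\gamma^{-1}(D)$. A component of $\Delta$ which misses $\Omega^\circ$ would be a component of $\Omega\setminus\Omega^\circ$, hence $\gf$-stable. The order of vanishing along it would contradict (1).
\end{proof}

\subsection{Tame and wild roots}

\begin{definition}
A simple root $\alpha$ is \emph{tame} if
$$\xi_{\rm nil}\in\mf+\nf+\hf\qquad\text{for all }\xi\in\hf\cap\pf_\alpha .$$
Otherwise it is \emph{wild}.
\end{definition}

All simple roots are tame if $\hf$ contains the nilpotent parts of its elements. This is so if $\hf$ is algebraic, or reductive in $\gf$, or its own normalizer.

Let $\lambda_1,\dots,\lambda_r$ be a basis for the real linear forms on $\pf$ which vanish on $\mf+\nf+\pf\cap\hf$. They are $\bP$-invariant. For $x\in\bX_0$ let $\nu_i(x)\in\gf_\C^*$ be the extension of $\lambda_i$ which vanishes on $\hf_x$. The maps $\nu_i:\bX_0\to\gf_\C^*$ are $\bP$-equivariant, and
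\begin{equation}\label{kernel}
\textstyle\bigcap_i\ker\nu_i(x)=(\mf+\nf)_\C+\hf_x .
\end{equation}
We now expand the $\nu_i$ in terms of the $\mu_D$. This is modelled on the relations between coroots and colors of complex spherical varieties \cite{Lu}. The remainder comes from an additive character, as for the spaces of Whittaker type in \cite[Sect.~2.6]{SV}.

\begin{prop}\label{expand}
There are numbers $c_{D,i}\in\C$ and additive characters $\psi_i:\bH\to\C$, trivial on $\bH\cap\bP$, such that
\begin{equation}\label{nu}
\nu_i(\xi)=\sum_Dc_{D,i}\,\mu_D(\xi)+\xi\phi_i\qquad(\xi\in\gf'),
\end{equation}
where $\phi_i(ph)=-\psi_i(h)$ on $\bP\bH$. A simple root $\alpha$ is tame if and only if all $\psi_i$ are trivial on $\bH\cap\bP_\alpha$. In this case $\phi_i$ is left $\bP_\alpha$-invariant, and $\nu_i-c_{D,i}\mu_D$ has no pole along any color $D$ moved by $\alpha$.
\end{prop}

\begin{proof}
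Let $\eta$ be the restriction of $\nu_i(x_0)$ to $\Lie\bH$. The normalizer $\tilde\hf$ of $\hf$ equals $\hf+\tilde\hf\cap\pf$. Thus $[\tilde\hf,\tilde\hf]\subseteq\hf+[\pf,\pf]$, and $\eta$ is invariant under the identity component $\bH_0$. It is also invariant under $\bH\cap\bP$. For $h\in\bH$ the dense open sets $\bP\bH_0$ and $\bP\bH_0h$ meet, so $\bH=(\bH\cap\bP)\bH_0$. Hence $\eta$ is $\bH$-invariant and comes from $\bH/[\bH,\bH]$, which is the product of a diagonalizable group and a vector group. Accordingly
$$\eta=\chi+d\psi_i,\qquad d\psi_i(\xi)=\eta(\xi_{\rm nil}),$$
where $\chi$ is a complex linear combination of differentials of characters of $\bH$, and $\psi_i$ is an additive character.

On $\Lie\bP$ the form $\lambda_i$ is a linear combination of differentials of characters. It therefore kills nilpotent elements. It follows that $\psi_i$ is trivial on $\bH\cap\bP$, and that $\chi=\lambda_i$ on $\Lie(\bH\cap\bP)$. So $(\lambda_i,\chi)$ is a complex linear combination of pairs $(\omega',\chi')$ of characters of $\bP$ and $\bH$ which agree on $\bH\cap\bP$. Such a pair defines a unit $ph\mapsto\omega'(p)^{-1}\chi'(h)^{-1}$ on $\bP\bH$. Its divisor in $\bG$ is right $\bH$-stable, so it is a Laurent monomial in the $F_D$. We obtain
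$$(\lambda_i,\chi)=\sum_Dc_{D,i}(\omega_D,\chi_D).$$
Both sides of \eqref{nu} define $\bP$-equivariant maps on $\bX_0$. At $x_0$ they agree on $\Lie\bP$ and on $\Lie\bH$, which proves \eqref{nu}.

Since $\pf_\alpha=\pf+\hf\cap\pf_\alpha$, the Lie algebra of $\bH\cap\bP_\alpha$ is spanned by that of $\bH\cap\bP$ and by the $\gf'$-components of the elements $\xi\in\hf\cap\pf_\alpha$. On such a component $d\psi_i$ has the value $\nu_i(x_0)(\xi_{\rm nil})$. The criterion for tameness now follows from \eqref{kernel}. If it holds, the formula for $\phi_i$ defines a regular function on $\bP_\alpha\bH$. A color moved by $\alpha$ meets $\bP_\alpha x_0$, and the last assertion follows.
\end{proof}

Another choice of $z_0$ conjugates $\bH$ and the $\psi_i$ by an element of $\bP$. Hence tameness does not depend on $z_0$.

\begin{lemma}\label{cell}
Let $\alpha$ be wild, and let $o$ be the base point of the flag variety $\cF_\alpha=\bP_\alpha/\bP$. Then $(\bH\cap\bP_\alpha)o$ is a big cell, that is, the open orbit of some Borel subgroup of $\bP_\alpha$.
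\end{lemma}

\begin{proof}
The group $\bP_\alpha$ acts on $\cF_\alpha$ through an $\R$-simple group $\bG_\alpha$ of real rank one. Let $\bE\subseteq\bG_\alpha$ be the image of $\bH\cap\bP_\alpha$. The orbit $\bE o$ is open. By Proposition \ref{expand}, some $\psi_i$ descends to a non-trivial additive character of $\bE$. So the Lie algebra of the unipotent radical $\bE_u$ carries a non-zero $\bE$-invariant linear form.

By \cite[Prop.~3.1]{BT}, the normalizer of $\bE_u$ lies in a real parabolic subgroup $\bP'$ of $\bG_\alpha$ whose unipotent radical $\bN'$ contains $\bE_u$. This subgroup is proper, hence minimal. Its open orbit $\bP'o$ is a big cell, on which $\bN'$ acts simply transitively. In real rank one, a non-trivial split torus of $\bP'$ has no zero weight on $\Lie\bN'$. Thus $\bE$ contains no such torus, and $\bE(\R)/\bE_u(\R)$ is compact. This compact group has an open orbit in $\bE_u(\R)\backslash\bN'(\R)o$, a manifold diffeomorphic to a vector space. The manifold must be a point, so $\bE_u=\bN'$.
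\end{proof}

\section{The local structure theorem}

\begin{theorem}[Local structure theorem, analytic case]\label{LST}
Let $Z$ be a real spherical $G$-manifold, and let $Q$ be adapted to $y\in Z$, with unipotent radical $U$. The following are equivalent.
\begin{enumerate}
\item[(a)] No color which is moved by a wild root belonging to $U$ passes through $y$.
\item[(b)] For some Levi decomposition $Q=LU$ there is a germ of an analytic submanifold at $y$, with tangent space complementary to $\uf\cdot y$, to which the vector fields of $\lf$ are tangent.
\item[(c)] For some Levi decomposition $Q=LU$ there are an analytic $L$-manifold $S$, a point $s\in S$ and a $Q$-equivariant local analytic isomorphism
$$j:Q\times_LS\to Z,$$
with fibers of bounded finite cardinality and $j^{-1}(y)=\{[1,s]\}$.
\end{enumerate}
In {\rm(c)} one has $L_{\mathrm n}\subseteq Q_y=L_s$ and $Qy=Py$. If every simple root belonging to $U$ moves some color which does not pass through $y$, then {\rm(c)} holds with an open embedding $j$. This is the case if no color passes through $y$.
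\end{theorem}

It is clear that (c) implies (b). The equality $Q_y=L_s$ holds because $j^{-1}(y)$ is a point. Together with \eqref{adapted} it gives $L_{\mathrm n}\subseteq Q_y$, and then $Qy=PL_{\mathrm n}y=Py$. The remaining assertions are proved in the next three subsections.

We shall use two standard consequences of Artin's approximation theorem \cite{Ar}. An irreducible convergent power series is irreducible as a formal power series, and a formal power series which is algebraic over the field of meromorphic germs converges.

\subsection{Formal invariants}
Let $Q=LU$ satisfy \eqref{adapted}. We conjugate $MA$ by an element of $U$ so that $MA\subseteq L$. This changes neither $\mf+\nf$ nor the groups $P_\alpha$. Let $\mf_0$ be the centralizer of $\lfn$ in $\mf$. It is an ideal of $\lf$, and $\mf=\mf_0\oplus(\mf\cap\lfn)$. Put
$$\rf=\mf_0+\uf,\qquad \ef=\mf_y+\nf\cap\lf,\qquad \cf=(\mf_0)_y\oplus\lfn,\qquad W=T_yZ/\rf\cdot y .$$
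Then $\rf$ is an ideal of $\qf$, and
$$\mf+\nf=\rf+\ef,\qquad (\mf_0)_y=\rf_y\subseteq\ef\subseteq\cf\subseteq\lf_y .$$

Let $\hO$ be the ring of complex formal power series at $y$, with maximal ideal $\cM$. Let $\cB\subseteq\hO$ be the subalgebra annihilated by $\mf+\nf$. It is stable under $\af$. We denote by $\gr\cB\subseteq\C[T_yZ]$ the span of the leading terms of its elements.

\begin{lemma}\label{inv}
For any analytic $G$-manifold, spherical or not, the following hold.
\begin{enumerate}
\item $\gr\cB=\C[W]^\ef$.
\item If $X\in\af_\C$ and $X\cB\subseteq\cM$, then $X\in(\mf_0+\lf_y)_\C$. In particular $X$ acts on $\cB$ as an element of $(\lf_y)_\C$, and therefore acts on $\gr\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $M_y$ is compact and $\lfn$ is semisimple, so $\cf$ acts completely reducibly on each $\cM/\cM^k$. As in \cite{He}, an equivariant section of $\cM\to\cM/\cM^2$ gives formal coordinates in which $\cf$ acts linearly. In these coordinates let $\Sigma\simeq W$ be a $\cf$-stable linear complement to $\rf\cdot y$. If $\wf$ is a complement to $\rf_y$ in $\rf$, then $(\xi,z)\mapsto\exp(\xi)z$ is a formal isomorphism $\wf\times\Sigma\to Z$. Hence restriction to $\Sigma$ is an isomorphism $\hO^\rf\to\C[[W]]^{\rf_y}$. It preserves leading terms and commutes with $\cf$. Now take $\ef$-invariants.

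(2) The image of $X\cdot y$ in $W_\C$ is fixed by $\cf$, because $[\cf,\af]\subseteq\lfn$. If it were non-zero, some $\cf$-invariant linear form would not vanish on it. By (1) this form is the leading term of some $b\in\cB$, and then $Xb\notin\cM$. So $X\in(\rf+\qf_y)_\C\cap\lf_\C=(\mf_0+\lf_y)_\C$.
\end{proof}

Choose $X_i\in\af$ with $\lambda_i(X_k)=\delta_{ik}$. By \eqref{kernel} and Cramer's rule, the vector field $\xi-\sum_i\nu_i(\xi)X_i$ is a $\cK$-linear combination of vector fields from $\mf+\nf$. Therefore
\begin{equation}\label{key}
\xi b=\sum_i\nu_i(\xi)\,X_ib\qquad(\xi\in\gf,\ b\in\cB).
\end{equation}
Put $\rho_D=\sum_ic_{D,i}X_i\in\af_\C$. Taking $\xi=\alpha^\vee$ in \eqref{nu} and \eqref{key} we find
\begin{equation}\label{coroot}
\alpha^\vee=\sum_D\omega_D(\alpha^\vee)\rho_D\qquad\text{as operators on }\cB .
\end{equation}

\begin{lemma}\label{residue}
Let $D$ be a color which passes through $y$ and is moved by a tame root. Then $\rho_D\cB\subseteq\cM$, and the eigenvalues of $\rho_D$ on $\gr\cB$ are non-negative integers.
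\end{lemma}

\begin{proof}
By Lemma \ref{poles}(2) there is an irreducible holomorphic germ $f$ with $f(y)=0$ whose generic zeros lie in $\gamma^{-1}(D)$. It remains prime in $\hO$. Let $v$ be the $f$-adic valuation on the field of fractions of $\hO$, and write $\equiv$ for congruence modulo elements with $v\ge0$.

The hypersurface $f=0$ is $\pf$-stable, so $v(Xb)\ge v(b)$ for $X\in\af_\C$. It meets $\Omega^\circ$, so there is $\xi\in\gf'$ with $v(\xi f)=0$. As $\gamma$ is a submersion, $v(F_D/F)=1$ for a suitable $F\in V_D$ not vanishing along $D$. Hence $\mu_D(\xi)\equiv\xi f/f$, and Proposition \ref{expand} gives $\nu_i(\xi)\equiv c_{D,i}\,\xi f/f$. For $0\ne b\in\cB$ we now get from \eqref{key}
$$v(b)\,\frac{\xi f}f\equiv\frac{\xi b}b\equiv\frac{\rho_Db}b\cdot\frac{\xi f}f .$$
This means that $v(\rho_Db-v(b)b)>v(b)$. By induction on $k$,
$$\rho_D(\rho_D-1)\cdots(\rho_D-k)\,\cB\subseteq f^{k+1}\hO\subseteq\cM^{k+1}.$$
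The case $k=0$ and Lemma \ref{inv}(2) show that $\rho_D$ acts on $\gr\cB$. Its eigenvalues in degree $k$ lie in $\{0,\dots,k\}$.
\end{proof}

\subsection{Construction of the slice}
We show that (a) implies (c). The hypothesis (a) is used only in Step 2.

\smallskip
\emph{Step 1: the colors which miss $y$.}
Let $F=\prod F_D$, $\omega=\sum\omega_D$ and $\mu=\sum\mu_D$, where $D$ runs over the colors not passing through $y$. This set is stable under complex conjugation. Hence $F$, $\omega$ and $\mu$ are real, and $\omega$ vanishes on $\mf+\nf$. Let $Q_1\supseteq P$ be the parabolic subgroup corresponding to the stabilizer of $\C F$, with unipotent radical $U_1$. By \eqref{moves}, a simple root belongs to $U_1$ if and only if it moves a color not passing through $y$.

The map $z\mapsto\mu((\gf_z)_\C)$ is analytic and $Q_1$-equivariant on a dense open subset of $Z$. Let $Z_1$ be the largest open set to which it extends analytically. Then $Z_1$ is $Q_1$-stable, and $y\in Z_1$ by Lemma \ref{poles}. The values of $\mu$ are linear forms which restrict to the character $\omega$ on $\qf_1$. An invariant bilinear form identifies the set of these with $X_\omega+\uf_1$, where $X_\omega\in\af$ is dominant and is positive exactly on the roots in $\uf_1$. This set is a single $Q_1$-orbit whose stabilizers are Levi subgroups \cite[Lemma 2.6]{KKS}. Let $L_1$ be the stabilizer of $\mu(y)$ and put $S_1=\mu^{-1}(\mu(y))$. Then
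\begin{equation}\label{first}
Z_1=Q_1\times_{L_1}S_1=U_1\times S_1 .
\end{equation}
If $Q_1=Q$, this is the required open embedding.

In general \eqref{first} gives $(\qf_1)_y\subseteq\lf_1$. Let $L$ be as in \eqref{adapted}. Then $\uf_1\cap\lfn=0$, so no simple root belongs to both $U_1$ and $L$, and $Q\subseteq Q_1$. The projection $Q_1\to L_1$ is the identity on $\qf_y$, and it maps $L$ onto another Levi subgroup of $Q$. Thus we may assume that $MA\subseteq L\subseteq L_1$ and that \eqref{adapted} still holds. Put $Q_2=Q\cap L_1=LU_2$, and let $\bar Q_2\supseteq L$ be the opposite parabolic subgroup of $L_1$.

\smallskip
\emph{Step 2: the isotropy representation.}
Let $\alpha$ be a simple root belonging to $L_1$. We claim that $\alpha^\vee\cB\subseteq\cM$ and that $\alpha^\vee$ has non-negative eigenvalues on $\gr\cB$. If $\alpha$ belongs to $L$, this follows from $\slf_2$-theory, since $\lfn\subseteq\gf_y$ and $\nf\cap\lf$ annihilates $\gr\cB$. If not, then $\alpha$ belongs to $U$, and every color moved by $\alpha$ passes through $y$. If there is such a color, then $\alpha$ is tame by (a). The claim now follows from \eqref{moves}, \eqref{coroot} and Lemma \ref{residue}, because the $\rho_D$ commute.

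Let $X\in\af\cap[\lf_1,\lf_1]$ be the element on which the simple roots of $L$ vanish and the other simple roots of $L_1$ have the value $1$. Being dominant for $L_1$, it is a non-negative combination of the simple coroots of $L_1$. So the claim holds for $X$ too. By Lemma \ref{inv}(2) there is an element
$$X'\in(X+\mf_0)\cap\lf_y .$$
Its eigenvalues on $\gr\cB$ are non-negative. On each eigenspace of $\ad X$, the eigenvalues of $\ad X'$ have the eigenvalue of $\ad X$ as their real part.

Let $W^-\subseteq W^*$ be the real spectral subspace of $X'$ for the eigenvalues with negative real part. It is $\cf$-stable, since $\ad X'$ has imaginary spectrum on $\cf$. Suppose $W^-\ne0$. Then its subspace of $(\nf\cap\lf)$-invariants is non-zero, and it has an $\mf_y$-invariant inner product. The sum of the squares of an orthonormal basis is a non-zero element of $\C[W]^\ef=\gr\cB$. It also lies in $S^2W^-$, where all eigenvalues of $X'$ have negative real part. This contradiction shows that $W^-=0$.

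On $\rf\cdot y/\uf\cdot y$ the spectrum of $X'$ is imaginary, and $T_yZ/\uf\cdot y=T_yS_1/\uf_2\cdot y$ by \eqref{first}. We conclude that the eigenvalues of $X'$ have
\begin{equation}\label{split}
\text{real part }>0\text{ on }\uf_2\cdot y,\qquad\text{real part }\le0\text{ on }T_yS_1/\uf_2\cdot y .
\end{equation}

\smallskip
\emph{Step 3: a formal slice.}
Choose real formal coordinates on $S_1$ at $y$, each of which lies, to every finite order, in the spectral subspace of $X'$ for a single real part. Let $I$ be the ideal generated by those for which this real part is negative. It is also the ideal generated by the whole spectral subspace of formal functions for the negative real parts. The eigenvalues of $\ad X'$ on $\bar\qf_2$ have real part $\le0$. So $\bar\qf_2$ preserves this subspace, and hence $I$.

By \eqref{split}, $I$ defines a formal submanifold $\widehat S$ with tangent space complementary to $\uf_2\cdot y$. Thus $U_2\times\widehat S\to S_1$ is a formal isomorphism. Let $\bar o$ be the base point of $L_1/\bar Q_2$, and define a formal map
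$$\pi:S_1\to L_1/\bar Q_2,\qquad \pi(uz)=u\bar o\quad(u\in U_2,\ z\in\widehat S).$$
It is $\lf_1$-equivariant, because $\lf_1=\uf_2\oplus\bar\qf_2$ and $\bar\qf_2$ is tangent to $\widehat S$.

Moreover, $\pi$ is the only $\lf_1$-equivariant formal map at $y$ which sends $y$ into the open cell $U_2\bar o$. Indeed, let $\pi'$ be another. In exponential coordinates on the cell, $X'$ acts by the invertible operator $\ad X'|_{\uf_2}$, so $\pi'(y)=\bar o$. The linear coordinates pull back to a space on which the eigenvalues of $X'$ have negative real part. They therefore lie in $I$. So $\pi'$ is constant on $\widehat S$, and $\pi'=\pi$ by $\uf_2$-equivariance.

\smallskip
\emph{Step 4: convergence.}
Let $\cF$ be the flag variety, defined over $\R$, of conjugates of $\bar\qf_2$ in $\lf_1$. Over any algebraically closed field containing $\R$ we have:
\begin{equation}\label{finite}
\text{if }\jf+\qf_2=\lf_1,\text{ then the subspace $\jf$ has finitely many zeros in }\cF .
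\end{equation}
For the common zeros of $\jf$ form a projective variety contained in the open orbit of $\qf_2$, and this orbit is an affine space.

Let $\cK_1$ be the field of meromorphic germs on $S_1$ at $y$, and let $\jf\subseteq\lf_1\otimes\cK_1$ be the kernel of the map to meromorphic vector fields. By \eqref{first}, the points with open $(P\cap L_1)$-orbit are dense in $S_1$. Hence \eqref{finite} applies to $\jf$. We may view $\pi$ as a point of $\cF$ with coordinates in the ring of formal power series, and by equivariance it is a zero of $\jf$. So its coordinates are algebraic over $\cK_1$, and $\pi$ converges.

\smallskip
\emph{Step 5: the chart.}
Let $\tilde S$ be the set of pairs $(z,\pi')$, where $z\in S_1$ and $\pi'$ is a germ at $z$ of an $\lf_1$-equivariant analytic map to $L_1/\bar Q_2$ with $\pi'(z)\in U_2\bar o$. With the sheaf topology it is an analytic manifold, Hausdorff by the identity theorem, and $\tilde S\to S_1$ is a local isomorphism. By Steps 3 and 4 the fiber over $y$ is the single point $s=(y,\pi)$.

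Finitely many distinct germs at $z$ have distinct values at some nearby point $z'$ with open $(P\cap L_1)$-orbit. These values are zeros of $(\lf_1)_{z'}$. The finite sets in \eqref{finite} vary in an algebraic family, so their cardinality is bounded. The same bound holds for the fibers of $\tilde S\to S_1$.

The group $Q_2$ acts on $\tilde S$ by $q(z,\pi')=(qz,q\pi'q^{-1})$. The action is analytic, since $q\pi'q^{-1}=\pi'$ near $z$ for $q$ near $1$. Evaluation $(z,\pi')\mapsto\pi'(z)$ is an equivariant map to $U_2\bar o=Q_2/L$. If $S$ is its fiber over $\bar o$, then $\tilde S=Q_2\times_LS$. As $Q=U_1Q_2$, the map
$$j:Q\times_LS=U_1\times\tilde S\longrightarrow U_1\times S_1=Z_1$$
has all the properties in (c).\qed

\subsection{Necessity of the condition}
The next proposition shows that (b) implies (a). It also gives the last sentence of Theorem \ref{LST}: if no color passes through $y$, then (a) and hence (b) hold, and part (1) applies.

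\begin{prop}
Assume {\rm(b)}, and let $\alpha$ be a simple root belonging to $U$.
\begin{enumerate}
\item The root $\alpha$ moves at least one color.
\item If $\alpha$ is wild, then no color moved by $\alpha$ passes through $y$.
\end{enumerate}
\end{prop}

\begin{proof}
Sending $uz$ to $uL$, for $u\in U$ and $z$ in the given submanifold, defines a $\qf$-equivariant analytic germ. After shrinking $\Omega$ it extends to a holomorphic map $\sigma:\Omega\to\bQ/\bL$. For $z\in\Omega^\circ$ and $x=\gamma(z)$ put
$$\tau(g\bP)=g\,\sigma(g^{-1}z)\in\bG/\bL\qquad(g\in\bG\text{ near }1).$$
This is a holomorphic germ at the base point $o$ of $\bG/\bP$. It is $\hf_x$-equivariant, and it lifts the projection $\bG/\bP\to\bG/\bQ$. The connected subgroup of $\bG$ generated by the projection of $\hf_x$ acts transitively on the open set
$$O=\{g\bP\mid g^{-1}x\in\bX_0\}.$$
By lifting paths to this subgroup, we can continue $\hf_x$-equivariant germs analytically along every path in $O$.

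Fix a Borel subgroup $\bB\subseteq\bP$. Consider the parabolic subgroups $\bB'\supset\bB$ of semisimple rank one which lie in $\bP_\alpha$ but not in $\bP$. Together with $\bP$ they generate $\bP_\alpha$. Each defines a Schubert curve $C=\bB'o\simeq\PP^1(\C)$ in $\cF_\alpha$, and $C$ is not contracted in $\bG/\bQ$. Suppose that $z$ and $\bB'$ can be chosen so that
\begin{equation}\label{line}
C\setminus\{o\}\subseteq O .
\end{equation}
Since $C\setminus\{o\}$ is simply connected, $\tau|_C$ then extends to a holomorphic map $C\to\bG/\bL$. It is non-constant because it lifts $C\to\bG/\bQ$. This is impossible, as $\bG/\bL$ is affine. It therefore suffices to derive \eqref{line} from the failure of (1) or (2).

If $\alpha$ moves no color, then every component of $\bX\setminus\bX_0$ is either $\bB'$-stable, or $\bB$-stable of codimension at least two. So $\bB'(\bX\setminus\bX_0)$ is not dense. Any $x$ in the open set $\gamma(\Omega^\circ)$ which lies outside it satisfies $C\subseteq O$.

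Now let $\alpha$ be wild, and suppose that it moves a color $D$ which passes through $y$. Choose $\bB'$ not stabilizing $D$. Then $\bB'x$ meets $\bX_0$ for generic $x\in D$. Since $\gamma(\Omega^\circ)$ meets $D$, it contains such a point $x$. We have $x=g_0x_0$ with $g_0\in\bP_\alpha$, and so
$$O\cap\cF_\alpha=g_0(\bH\cap\bP_\alpha)o$$
is a big cell by Lemma \ref{cell}. This cell meets $C$ and does not contain $o$. The complement of a big cell is the union of the Schubert divisors, and its intersection number with a Schubert curve is one. Hence $C\setminus O=\{o\}$.
\end{proof}

\subsection{Consequences}

\begin{cor}[Local structure theorem, tame case]\label{tame}
Let $Z$ be a real spherical $G$-manifold without wild roots; for example, let $\hf$ contain the nilpotent parts of its elements. Then every $G$-orbit $Y\subseteq Z$ contains an open $P$-orbit, and Theorem {\rm\ref{LST}(c)} holds at every $y\in Y$ for which $Py$ is open in $Y$.
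\end{cor}

\begin{proof}
By Lemma \ref{exist} and the theorem, only the first assertion needs proof. Choose $y\in Y$ with an adapted parabolic and with $\dim Py$ maximal. Suppose that $Py$ is not open in $Y$. By the theorem of Frobenius there is a non-constant $\pf$-invariant analytic germ $b_0$ on $Y$ at $y$.

We apply Lemma \ref{inv}(1) to $Z$ and to $Y$. The space $W_Y=T_yY/\rf\cdot y$ has a $\cf$-stable complement in $W$, so $\C[W]^\ef\to\C[W_Y]^\ef$ is onto. By successive approximation, $b_0$ extends to some $b\in\cB$.

Let $v$ be the order of vanishing along the germ at $y$ of the immersed submanifold $Y$. Then $v(X_ib)\ge1$. The functions $\phi_i$ are invariant under $\bP$ and all $\bP_\alpha$, hence constant. So \eqref{nu} and Lemma \ref{poles}(1) give $v(\nu_i(\xi))\ge0$ for all $\xi\in\gf$. By \eqref{key}, $\xi b$ vanishes on $Y$. Thus $b_0$ is constant, a contradiction.
\end{proof}

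\begin{cor}\label{codim}
Let $Y$ be an orbit of codimension at most one in any real spherical $G$-manifold. Then Theorem {\rm\ref{LST}(c)} holds with an open embedding $j$ at all points of a dense open subset of $Y$.

In particular, let $H\subseteq G$ be any closed subgroup with $PH$ open. Then there is a parabolic subgroup $Q=LU\supseteq P$ such that $L_{\mathrm n}\subseteq Q\cap H\subseteq L$, and such that $Q\times_L(L/L\cap H)\to G/H$ is a diffeomorphism onto $PH/H$.
\end{cor}

\begin{proof}
No color passes through a point of an open $P$-orbit of $Z$. This settles codimension zero and the second assertion. In codimension one, the local complexification of $Y$ is a hypersurface disjoint from $\Omega^\circ$. By Lemma \ref{poles}(2) it is not contained in the closure of any $\gamma^{-1}(D)$. So no color passes through a generic point of $Y$.
\end{proof}

\section{Three examples}\label{examples}

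In this section $G=\SL(2,\R)\times\R^k$ and $P=B\times\R^k$, where $B$ is the group of upper triangular matrices. We write $n_t\in B$ for the unipotent matrix with upper right entry $t$, and $e_1,e_2$ for the standard basis of $\R^2$. For any Levi subgroup $L$ of $P$, the space $P/L$ is the affine line $\R=\PP^1(\R)\setminus\{[e_1]\}$.

\subsection{An orbit without a chart}
Let $k=1$ and $Z=\PP^1(\R)\times\R^2$, with the action
$$(g,t)\cdot([w],v)=\big([g(w+t\det(v,w)v)],\,gv\big).$$
Normalizing $\det(v,w)=1$ identifies the set where $\det(v,w)\ne0$ with $\SL(2,\R)$. There $t$ acts by right multiplication with $n_t$, so $P$ has an open orbit. The point $y=([e_2],0)$ lies in the open $P$-orbit of the compact orbit $\PP^1(\R)\times\{0\}$, and $P$ is adapted to it.

For $\varepsilon\ne0$ the point $([e_2],\varepsilon e_1)$ is fixed by the one-parameter group $(n_{-\varepsilon^2t},t)$, which acts on $P/L$ by non-trivial translations. Hence no neighborhood of $y$ has a $\pf$-equivariant map to $P/L$. The conditions of Theorem \ref{LST} therefore fail at $y$.

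The center of $G$ is not the cause. Let $R$ be the identity component of the group of lower block triangular matrices of type $(2,1)$ in $\SL(3,\R)$. It acts on $Z$ through its quotient $\SL(2,\R)\times\R$, and $\SL(3,\R)\times_RZ$ is a real spherical manifold. The upper triangular Borel subgroup is adapted to $[1,y]$. Its isotropy algebras at nearby points contain non-semisimple elements, which lie in none of its Levi subalgebras. Again there is no chart.

\subsection{An orbit without an injective chart}
Let $k=1$. Consider the analytic $\SL(2,\R)$-manifolds
\begin{align*}
Z'&=\{(\xi,\ell)\in\slf(2,\R)\times\PP^1(\R)\mid\xi\ell\subseteq\ell\},\\
Z''&=\{\eta\in\slf(2,\R)\mid\det\eta=-1\}\times\R .
\end{align*}
Let $e:Z'\to\R$ be the eigenvalue of $\xi$ on $\ell$. The map
$$(\xi,\ell)\mapsto(\eta,r)=(\xi/|e|,\,1/e)$$
is an equivariant analytic isomorphism from $\{e\ne0\}$ onto $\{r\ne0\}$. We use it to glue $Z'$ and $Z''$ to a manifold $Z$. This manifold is Hausdorff, since the two pieces are the preimages of two open sets under $r=1/e:Z\to\PP^1(\R)$. The vector field $\partial_r$ is given on $Z'$ by $\dot\xi=-e\xi$. It is analytic and complete, and it defines the action of the factor $\R$. The dense orbit $Z''$ has an algebraic isotropy algebra, namely that of a split torus of $\SL(2,\R)$. By Corollary \ref{tame} there is a chart at $y=(0,[e_2])$, with $Q=P$.

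An injective chart would give a continuous equivariant map $\sigma:Z_0\to P/L=\R$ on a $P$-stable open neighborhood $Z_0$ of $y$. Put $\eta_0=\operatorname{diag}(1,-1)$. The set $Z_0$ contains $(\varepsilon\eta_0,[e_2])$ for small $\varepsilon$ of both signs, and hence it contains $\{\pm\eta_0\}\times\R\subseteq Z''$. Describe $\eta$ by its eigenlines $x_\pm\in\R\cup\{\infty\}$ for the eigenvalues $\pm1$. Then $\eta_0=(\infty,0)$ and $-\eta_0=(0,\infty)$. Being open, $Z_0$ contains the $P$-orbit $\{x_+>x_-\}\times\R$. On this orbit equivariance forces
$$\sigma=cx_++(1-c)x_-$$
with a constant $c$. Continuity at $\eta_0$ requires $c=0$, and continuity at $-\eta_0$ requires $c=1$. So no chart at $y$ is injective.

\subsection{An orbit which is not spherical}
Let $k=2$ and $Z=\SL(2,\R)\times\R$, with coordinate $t$ on the second factor and with $\SL(2,\R)$ acting by left multiplication. Let $\Theta$ and $E\ne0$ be left invariant vector fields with $[\Theta,E]=E$. The vector fields
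$$tE\qquad\text{and}\qquad\frac t{1+t^2}\,(t\partial_t-\Theta)$$
are complete and commute, so they define an action of $\R^2$. The group $P$ has open orbits in $\{t\neq0\}$. On the orbit $\{t=0\}\simeq\SL(2,\R)$ the factor $\R^2$ acts trivially, and $P$ has no open orbit there. Thus the first assertion of Corollary \ref{tame} can also fail in the presence of a wild root.

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, {\it On the solutions of analytic equations}, Invent.~Math.~{\bf 5} (1968), 277--291.

\bibitem{Bo} A.~Borel, {\it Linear Algebraic Groups}, 2nd ed., Springer-Verlag 1991.

\bibitem{BT} A.~Borel and J.~Tits, {\it \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent.~Math.~{\bf 12} (1971), 95--104.

\bibitem{BLV} M.~Brion, D.~Luna and T.~Vust, {\it Espaces homog\`enes sph\'eriques}, Invent.~Math.~{\bf 84} (1986), 617--632.

\bibitem{FM} D.~Fisher and K.~Melnick, {\it Smooth and analytic actions of $\SL(n,\R)$ and $\SL(n,\mathbb Z)$ on closed $n$-dimensional manifolds}, arXiv:2210.09516.

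\bibitem{HZ} P.~Heinzner and C.~Z\"oller, {\it A structure theorem along fibers of extreme points of the momentum polytope}, J.~Lie Theory {\bf 36} (2026), 51--76.

\bibitem{He} R.~Hermann, {\it The formal linearization of a semisimple Lie algebra of vector fields about a singular point}, Trans.~Amer.~Math.~Soc.~{\bf 130} (1968), 105--109.

\bibitem{Kn} F.~Knop, {\it The asymptotic behavior of invariant collective motion}, Invent.~Math.~{\bf 116} (1994), 309--328.

\bibitem{KK} F.~Knop and B.~Kr\"otz, {\it Reductive group actions}, arXiv:1604.01005.

\bibitem{KKS} F.~Knop, B.~Kr\"otz and H.~Schlichtkrull, {\it The local structure theorem for real spherical varieties}, Compositio Math.~{\bf 151} (2015), 2145--2159; arXiv:1310.6390.

\bibitem{Le} S.~Lentas, {\it Classification of analytic $\mathrm{SO}^\circ(p,q)$-actions on closed $(p+q-1)$-dimensional manifolds I, II}, arXiv:2511.17495 and arXiv:2611.08149.

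\bibitem{Lu} D.~Luna, {\it Grosses cellules pour les vari\'et\'es sph\'eriques}. Algebraic groups and Lie groups, 267--280, Austral.~Math.~Soc.~Lect.~Ser.~{\bf 9}, Cambridge Univ.~Press, 1997.

\bibitem{SV} Y.~Sakellaridis and A.~Venkatesh, {\it Periods and harmonic analysis on spherical varieties}, Ast\'erisque {\bf 396} (2017).

\bibitem{Sch} C.~R.~Schneider, {\it $\SL(2,\R)$ actions on surfaces}, Amer.~J.~Math.~{\bf 96} (1974), 511--528.

\end{thebibliography}
\end{document}
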